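\documentclass[aps,prd,notitlepage,nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The electric current of an electron gas beyond linear response:\\ an exact equation of motion and an undamped sound pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grozdanov and Polonyi derived a linearised and truncated equation of motion for the current of an electron gas, and found in it a strongly damped {\it composite sound} with a speed of about $0.83\,v_F$. We remove both approximations for planar longitudinal flows, at any temperature. In the ideal gas, the linear equation remains exact at arbitrary amplitude, with an unchanged kernel, once plane waves are replaced by suitable exact one-electron states. Together with causality, this equation determines the full non-linear response. The untruncated response has no sound pole. The Coulomb gas, treated in the time-dependent Hartree approximation, nevertheless carries an undamped solitary sound pulse, which we obtain in closed form at any non-zero coupling. We show that every moving solitary wave is transparent to the electrons. If its trapped electrons are in equilibrium, its speed exceeds a sharp threshold, which is independent of the charge and equals $0.83356\,v_F$ at zero temperature.
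\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and motivation}

The equation of motion for a conserved current is usually postulated, and only its coefficients are computed microscopically. In the electron gas one can attempt to compute the equation itself. Grozdanov and Polonyi \cite{GP} did so by means of the Closed-Time-Path effective action; see also \cite{Polonyi}. In the longitudinal sector their equation is
\be\label{lin}
V=\CL(\omega,q)\,\delta n,\qquad \CL=1/G,
\ee
where $V$ is the external potential energy, $\delta n$ the induced density and $G$ the Lindhard function \cite{Lindhard}. They expanded $\CL$ to second order in $\omega/v_Fq$ and found a strongly damped collective mode with a speed of about $0.83\,v_F$, which they named composite sound. Their resummation of the Coulomb interaction changed the mode only quantitatively. The non-linear terms of the equation were modelled by a convective derivative, but were not derived.

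More is now known about those terms. The quadratic and cubic harmonics have been expressed through $G$ \cite{Mikhailov}, and this has been extended to the leading contribution to higher harmonics \cite{Tolias}. The quadratic response has been worked out at arbitrary temperature \cite{Svensson}. These results are perturbative in the amplitude. Non-linear bosonisation \cite{DDMS} is formulated for the whole Fermi surface, rather than for the current. In time-dependent density functional theory, the potential that produces a given positive density is now known to exist, for finitely many particles on a torus and for short times \cite{LLO}. That theorem does not relate the non-linear equation to the linear kernel.

Undamped non-linear waves are familiar from classical plasmas \cite{BGK,Schamel,HD}, and periodic stationary states have been constructed in the quantum case \cite{LTZ}. For solitary waves, the closest quantum result that we know is that of Luque, Schamel and Fedele \cite{LSF}. They found the $O(\hbar^2)$ correction to a weak, standing electron hole, and listed propagation, finite amplitude and finite $\hbar$ as open problems.

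In this paper we consider the three-dimensional gas at any temperature $T\ge0$, with a scalar potential that depends on time and on one coordinate. This is the non-linear counterpart of the longitudinal plane waves of \cite{GP}. We expand in neither the amplitude, the gradients nor $\hbar$, and establish the following.

\begin{enumerate}
\item[(I)] In the ideal gas, Eq.~\eqref{lin} holds at arbitrary amplitude in the form
\be\label{main}
\int dt\,dx\;\Phi_k^*\,\big[\partial_xV-\CL(\omega,q)\,\partial_xn\big]\,\Psi_l=0 .
\ee
Here $\Phi_k$ and $\Psi_l$ are exact one-electron states in the potential $V$, specified below, and $(\omega,q)$ is the energy and momentum transfer between the plane waves $l$ and $k$. The retarded density is the only causal functional of $V$ that obeys these equations.

\item[(II)] In the Coulomb gas, treated in the time-dependent Hartree approximation, the potential of every solitary wave that moves through the equilibrium gas is reflectionless and has at least two bound states. There are explicit solutions with any number $N\ge2$ of bound states. For $N=2$ the only possible profile is
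\be\label{pulse}
V=-\frac{3\hbar^2\kappa^2}{m}\,\sech^2\kappa(x-ut).
\ee

\item[(III)] If the trapped electrons are in equilibrium with one another at the temperature of the gas, then every such wave has $|u|>u_*(T)$, where $u_*$ is the phase velocity at which $\re G$ vanishes for $q\to0$. The bound is sharp. Pulses \eqref{pulse} of this kind exist for all small $\kappa$, and their speed tends to $u_*$ as $\kappa\to0$. At $T=0$,
\be\label{sstar}
u_*=s_*v_F,\qquad s_*\artanh s_*=1,\qquad s_*\approx0.83356 .
\ee
\end{enumerate}

Statements (II) and (III) give the speed found in \cite{GP} an exact meaning. It is the long-wavelength limit, and the greatest lower bound, of the speeds of undamped non-linear pulses.

Several of our tools are borrowed. The operator used to prove (I) is a continuous superposition of the squared-eigenfunction symmetries of the Kadomtsev-Petviashvili (KP) equation \cite{Sym}. Our mode functions are adapted from the inverse scattering theory of KP-I \cite{KPI}. Reflectionless potentials have long been used to solve self-consistent problems with contact interactions \cite{DHN}. The classical counterpart of $u_*$ is the speed of weak electron-acoustic waves and slow electron holes \cite{Schamel,HD}. Statements (I)--(III) are, to our knowledge, new.

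In Section \ref{sec:planar} we reduce the problem to one dimension and examine the untruncated linear kernel. Section \ref{sec:eom} contains the derivation of (I). We turn on the Coulomb interaction in Section \ref{sec:sound} and derive (II) and (III). The limits of these results are discussed in Section \ref{sec:disc}. Three Appendices contain the operator estimates, the uniqueness of $u_*$ and the identities for reflectionless potentials.

\section{Planar flows and linear response}\label{sec:planar}

\subsection{Reduction to one dimension}

We set $\hbar=2m=1$, so that an electron of momentum $k$ has velocity $2k$, and $v_F=2k_F$. A potential $V(t,x)$ conserves spin and transverse momentum. Summing over them introduces the density of a two-dimensional gas with chemical potential $\epsilon$,
\be\label{nu}
\nu(\epsilon)=2\int\frac{d^2p_\perp}{(2\pi)^2}\,\frac1{e^{(p_\perp^2-\epsilon)/T}+1}=\frac T{2\pi}\ln\big(1+e^{\epsilon/T}\big),
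\ee
which becomes $\max(\epsilon,0)/2\pi$ at $T=0$. In equilibrium, the occupation per unit area of the longitudinal momentum $p$, and the density, are
\be
F(p)=\nu(\mu-p^2),\qquad n_0=\int\frac{dp}{2\pi}\,F(p)>0 .
\ee
Let $U(t)$ be the evolution operator of $H=p^2+V$, normalised to equal $e^{-itp^2}$ before the source is switched on. The reduced density matrix and the density are then
\be
\gamma(t)=U(t)F(p)U^\dagger(t),\qquad n(t,x)=\gamma(t;x,x).
\ee
The current follows from $\partial_tn+\partial_xj=0$. An equation for $n$ is therefore an equation for the longitudinal current.

\subsection{The untruncated kernel}

All properties of the gas will enter through the function
\be\label{Z}
Z(\zeta)=\int\frac{dp}{2\pi}\,\frac{F(p)}{p-\zeta},\qquad \im\zeta>0 .
\ee
On the real axis we take its boundary value from above. We label the mode $e^{iqx-i\omega t}$ by the two momenta $k$ and $l$ for which
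\be\label{kl}
\omega=k^2-l^2,\qquad q=k-l .
\ee
Then $\omega+p^2-(p+q)^2=2q(l-p)$, and for $q>0$ the Lindhard function is a divided difference,
\be\label{G}
G(\omega,q)=\int\frac{dp}{2\pi}\,\frac{F(p)-F(p+q)}{\omega+i0+p^2-(p+q)^2}=\frac{Z(k)-Z(l)}{2(k-l)} .
\ee

The inverse $\CL$ exists at every real frequency. Indeed, $\im G=[F(k)-F(l)]/4q$ vanishes only if $\omega=0$ or $F(k)=F(l)=0$. In the first case the integrand in \eqref{G} is non-positive. In the second, $G=\int dp\,F(p)/[4\pi(p-k)(p-l)]$, and the integrand again has a fixed sign.

At $T=0$, with $z=\zeta/k_F$, the integral \eqref{Z} gives
\be\label{Z0}
Z=\frac{k_F^2}{2\pi^2}\Big[(1-z^2)\Big(\frac{i\pi}2-\artanh z\Big)-z\Big],\qquad
Z'=\frac{k_F}{\pi^2}\Big[z\artanh z-1-\frac{i\pi}2z\Big].
\ee
In the variables $s=\omega/v_Fq$ and $y=q/k_F$, the momenta \eqref{kl} are $k_F(s\pm y/2)$. Hence, for $|s|+y/2<1$,
\be\label{series}
G=\frac{k_F}{2\pi^2}\left[-\frac{i\pi}2s+\sum_{j=0}^\infty\frac{(s+y/2)^{2j+1}-(s-y/2)^{2j+1}}{(4j^2-1)\,y}\right].
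\ee
The first terms are the zero-temperature longitudinal coefficients in Table I of \cite{GP}.

An elementary consequence of \eqref{G} is that the ideal gas has no sound pole at any $q\ne0$. Each continuation across the real axis adds a branch of $\pm iF(\zeta)$ to the Cauchy integral \eqref{Z}. At $T=0$ this is a polynomial or zero, and at $T>0$ its only singularities are logarithmic branch points. Thus $G$ has no pole on any sheet, and the zeros of a truncated $\CL$ do not approximate one.

What does survive the removal of the truncation is the curve $\re\CL=0$, which was also plotted in \cite{GP}. For $q\to0$ at a fixed phase velocity $u$, we have $G\to Z'(u/2)/2$. There is a unique $u_*(T)>0$ such that
\be\label{ustar}
\re Z'(u/2)<0\ \ \text{for}\ \ 0\le u<u_*,\qquad \re Z'(u/2)>0\ \ \text{for}\ \ u>u_* ,
\ee
as we show in Appendix \ref{app:zero}. At $T=0$, Eq.~\eqref{Z0} gives the value \eqref{sstar}. The speed $(\pi^2/4-1)^{-1/2}v_F\approx0.826\,v_F$ of \cite{GP} is the second-order approximation to it.

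\section{The electric current at finite amplitude}\label{sec:eom}

In this section the gas is ideal. The source $V$ is real, acts for a finite time and has an analytic profile. More precisely, its spatial Fourier transform is such that $e^{\eta|q|}V(t,q)$ is a piecewise continuous function of $t$ with values in $L^2(dq)$, for some $\eta>0$. Its strength and its duration may be arbitrarily large. After it has been switched off, $U(t)=e^{-itp^2}S$, which defines the one-electron $S$-matrix.

For a function $h(t,x)$ we write
\be\label{I}
I[h]=\int dt\;U^\dagger(t)\,h(t,x)\,U(t).
\ee
If $V=0$, the momentum kernel of $I[h]$ is $1/2\pi$ times the Fourier transform of $h$ at the point \eqref{kl}. In general, $I[h]$ is a Hilbert-Schmidt (HS) operator whenever
\be\label{norm}
\|h\|^2=\int dt\int\frac{dq}{4\pi|q|}\,|h(t,q)|^2
\ee
is finite, and both $\partial_xV$ and $\partial_xn$ have a finite norm. These facts are proved in Appendix \ref{app:est}.

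\subsection{A balance equation for the density gradient}

The force is the rate of change of momentum, $\partial_t(U^\dagger pU)=-U^\dagger(\partial_xV)U$, and therefore
\be\label{IV}
I[\partial_xV]=p-S^\dagger p\,S .
\ee
The density gradient is also the rate of change of an operator. Define $B(t)$ by keeping one half of the density matrix,
\be
B(t;x,x')=i\,\theta(x'-x)\,\gamma(t;x,x').
\ee
The von Neumann equation reads
\be\label{vN}
\big[i\partial_t+(\partial_x-\partial_{x'})(\partial_x+\partial_{x'})-V(t,x)+V(t,x')\big]\gamma=0 .
\ee
The step function is annihilated by $\partial_x+\partial_{x'}$, while $\partial_x-\partial_{x'}$ turns it into $-2\delta(x-x')$. Applied to $B$, the operator in \eqref{vN} therefore gives $-2i\,\delta(x-x')\,\partial_xn$. In other words,
\be\label{lax}
i\partial_tB-[H,B]=-2i\,\partial_xn,\qquad\text{or}\qquad \partial_t(U^\dagger BU)=-2\,U^\dagger(\partial_xn)\,U .
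\ee

To integrate this equation we need $B$ at early and at late times. Initially $\gamma=F(p)$. Since
\be
\int\frac{dk}{2\pi}\,\frac{e^{ik(x-x')}}{p-k-i0}=i\,\theta(x'-x)\,e^{ip(x-x')},
\ee
the initial value of $B$ is $Z(p)$. This is how the Lindhard function enters the non-linear problem.

At late times $\gamma=F(p)+e^{-itp^2}\Gamma e^{itp^2}$, where $\Gamma=SF(p)S^\dagger-F(p)$ is an HS operator. Free flight orders the electrons in space according to their momenta. Accordingly, $e^{itp^2}Be^{-itp^2}$ tends to $Z(p)+i\Gamma_<$, where $\Gamma_<$ has the momentum kernel $\theta(l-k)\Gamma(k,l)$; the limit is proved in Appendix \ref{app:est}. Equation \eqref{lax} now gives the counterpart of \eqref{IV},
\be\label{In}
2I[\partial_xn]=Z(p)-S^\dagger\big[Z(p)+i\Gamma_<\big]S .
\ee

\subsection{Mode functions}

The operators that stand between $S^\dagger$ and $S$ in \eqref{IV} and \eqref{In} never raise the momentum. We can thus eliminate them by a suitable choice of states.

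Fix a momentum $\lambda$, and let $P=\theta(p-\lambda)$ and $\bar P=1-P$. We show in Appendix \ref{app:est} that $PSP$ is invertible on the range of $P$ for all but finitely many $\lambda$. For any other value, which we call regular, set
\be\label{X}
X=(PSP)^{-1}PS\bar P .
\ee
By this definition $X=PX\bar P$, and
\be\label{Xprop}
P+X=(PSP)^{-1}PS,\qquad PS(\bar P-X)=0 .
\ee
The mode functions, for $l<\lambda<k$, are
\be
\Psi_l=U(t)\,(1-X)\,e^{ilx},\qquad \Phi_k=U(t)\,(1+X^\dagger)\,e^{ikx}.
\ee
Thus $\Psi_l$ starts as the plane wave $l$ plus an admixture of momenta above $\lambda$, chosen so that no momentum above $\lambda$ remains at the end. The state $\Phi_k$ is described in the same way, with ``above'' replaced by ``below''. The integral in \eqref{main} is understood as the kernel of an HS operator,
\be\label{tilde}
\widetilde h=(P+X)\,I[h]\,(\bar P-X),\qquad
\widetilde h(k,l)=\frac1{2\pi}\int dt\,dx\;\Phi_k^*\,h\,\Psi_l .
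\ee
For $V\to0$ this is the ordinary Fourier transform.

\subsection{Equation of motion}

Equations \eqref{Xprop} have two consequences. For any operator $A$ with $PA\bar P=0$, and for any function $g(p)$,
\be
(P+X)\,S^\dagger AS\,(\bar P-X)=0,\qquad (P+X)\,g(p)\,(\bar P-X)=[X,g(p)] .
\ee
Both $A=p$ and $A=Z(p)+i\Gamma_<$ are of the required type. Hence \eqref{IV} and \eqref{In} reduce to
\be\label{comm}
\widetilde{\partial_xV}=[X,p],\qquad 2\,\widetilde{\partial_xn}=[X,Z(p)] .
\ee
Since $p$ and $Z(p)$ commute, $[[X,p],Z(p)]=[[X,Z(p)],p]$. In terms of kernels this says that
\be
\big[Z(k)-Z(l)\big]\,\widetilde{\partial_xV}(k,l)=2(k-l)\,\widetilde{\partial_xn}(k,l).
\ee
Comparison with \eqref{G} gives
\be\label{eom}
\widetilde{\partial_xV}(k,l)=\CL(\omega,q)\;\widetilde{\partial_xn}(k,l)
\ee
for every regular $\lambda$ and almost all $l<\lambda<k$. This is Eq.~\eqref{main}. Every interval $(l,k)$ contains regular values, so all frequencies and wave numbers are covered.

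The mode functions depend only on the source. The density and the temperature of the gas enter only through the linear kernel. In particular, the coefficients of the series \eqref{series} govern the flow at every amplitude.

As a check, we evaluate \eqref{eom} formally to second order for $V\propto e^{iqx-i\omega t}$, at the point where $k-l=2q$ and $k^2-l^2=2\omega$. Both energy denominators of first-order perturbation theory equal $q^2$ there, so that $\Psi_l$ and $\Phi_k^*$ are plane waves multiplied by $1+V/q^2$. Inserting $\delta n=G(\omega,q)V+G^{(2)}V^2$ gives
\be
G^{(2)}=\frac{G(2\omega,2q)-G(\omega,q)}{q^2},
\ee
which is the known second-harmonic response \cite{Mikhailov}.

\subsection{Completeness}

It remains to show that no information has been lost. Let $\hat n[V]$ be a real functional that obeys \eqref{eom} for all sources in our class. We assume that $\|\partial_x\hat n\|<\infty$, that $\hat n\to n_0$ at spatial infinity and that $\hat n[0]=n_0$. We also assume that $\hat n$ is causal, meaning that its values up to any time depend only on the source up to that time.

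The difference $h=\partial_x(\hat n-n)$ then has $\widetilde h=0$. By \eqref{Xprop}, the range of $\bar P-X$ is the null space of $PS$, which is the range of $S^\dagger\bar P$. Therefore $P\,SI[h]S^\dagger\bar P=0$ for every regular $\lambda$. The kernel of the Hermitian HS operator $SI[h]S^\dagger$ thus vanishes for $k>l$, and it follows that $I[h]=0$.

On the other hand, if $h$ vanishes before a time $t_0$, then (Appendix \ref{app:est})
\be\label{lower}
\|I[h]\|_\HS\ \ge\ \Big(1-2\int_{t_0}^\infty dt\,\sup_x|V|\Big)\|h\| .
\ee
Divide the duration of the source by times $t_0<t_1<\dots<t_M$, so that $\int dt\,\sup_x|V|<1/2$ on each interval. Let $h_i$ be the difference $h$ for the source cut off at $t_i$. Then $h_0=0$. If $h_i=0$, causality makes $h_{i+1}$ vanish before $t_i$, and \eqref{lower} gives $h_{i+1}=0$. By induction $\hat n=n$, which completes the proof of (I).

\section{Sound in the presence of interactions}\label{sec:sound}

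We now remove the external source and let the electrons move in their own field, in a neutralising background,
\be\label{poisson}
-\partial_x^2V=e^2(n-n_0),\qquad e\ne0 .
\ee
This is the time-dependent Hartree approximation. Its linearisation is the ring resummation $\CL\to\CL-e^2/q^2$. As in \cite{GP}, exchange and collisions are omitted.

By a {\it solitary wave} we mean a solution with three properties. It is stationary in a frame that moves with a velocity $u=2a\ne0$; by symmetry we take $u>0$. Its potential $V\not\equiv0$ is smooth and decays exponentially, together with its first two derivatives. Finally, the electrons that arrive from infinity have the equilibrium distribution of the gas at rest.

In the moving frame, let $\psi_k$ be the scattering state with incoming wave $e^{ikx}$. Let $\varphi_j$ be the real, normalised bound states, with energies $-\kappa_j^2$ and $0<\kappa_1<\dots<\kappa_N$. The density of a solitary wave is
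\be\label{dens}
n=\int\frac{dk}{2\pi}\,F(a+k)\,|\psi_k|^2+\sum_{j=1}^N\sigma_j\varphi_j^2 ,
\ee
where $\sigma_j$ is the number of electrons per unit area in the level $j$. Each level is the bottom of a two-dimensional subband, so any $\sigma_j\ge0$ is compatible with the Pauli principle. Conversely, any solution of \eqref{poisson} and \eqref{dens} with $\sigma_j\ge0$ is an exact solution of the Hartree dynamics, because its density matrix commutes with $H$.

We say that the trapped electrons are {\it in equilibrium} if they have the temperature of the gas and a common chemical potential $\mu_t$,
\be\label{equil}
\sigma_j=\nu(\mu_t+\kappa_j^2).
\ee
At $T=0$ they then fill the subbands up to one Fermi level, and the whole state is a Slater determinant.

\subsection{Transparency}

The total self-force vanishes, since \eqref{poisson} gives $\int dx\,nV'=-e^{-2}\int dx\,V''V'=0$. Bound states do not contribute to this integral. For a scattering state, the derivative of $|\psi_k'|^2+(k^2-V)|\psi_k|^2$ is $-V'|\psi_k|^2$. Evaluating the former at $x\to\pm\infty$ gives
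\be
\int dx\,V'|\psi_k|^2=4k|k|\,|r(k)|^2 ,
\ee
where the reflection probability $|r(k)|^2$ is even in $k$. The force balance is therefore
\be\label{drag}
\int_0^\infty dk\;k^2\,|r(k)|^2\,\big[F(a-k)-F(a+k)\big]=0 .
\ee
The function $F$ decreases with $|p|$, strictly so wherever it is positive. The bracket is thus non-negative, and it is positive near $k=a$. Hence $r$ vanishes on an interval. For an exponentially decaying potential $r$ is analytic in $k>0$, so it vanishes identically.

A non-zero reflectionless potential has at least one bound state, and obeys (Appendix \ref{app:refl})
\be\label{refl}
|\psi_k|^2=1-\sum_j\frac{2\kappa_j\,\varphi_j^2}{k^2+\kappa_j^2},\qquad
V=-4\sum_j\kappa_j\varphi_j^2,\qquad
3V^2-V''=16\sum_j\kappa_j^3\varphi_j^2 .
\ee
We denote by a bar the average over a Lorentzian of width $b$ centred at $a$. For example,
\be\label{Fbar}
\bar F(b)=\int\frac{dk}\pi\,\frac{b\,F(a+k)}{k^2+b^2}=2\im Z(a+ib)>0 .
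\ee
The response of the whole Fermi sea is now a finite sum, and \eqref{poisson} becomes
\be\label{sc}
-\frac{V''}{e^2}=\sum_jg_j\varphi_j^2,\qquad g_j=\sigma_j-\bar F(\kappa_j).
\ee

Combining \eqref{sc} with the last identity in \eqref{refl}, we find
\be\label{V2}
3V^2=\sum_j\big(16\kappa_j^3-e^2g_j\big)\varphi_j^2 .
\ee
As $x\to\infty$, each $\varphi_j^2$ behaves as a positive multiple of $e^{-2\kappa_jx}$, while $V^2$ behaves as a positive multiple of $e^{-4\kappa_1x}$. The first non-zero term on the right of \eqref{V2} must therefore have $\kappa_j=2\kappa_1$. In particular $N\ge2$, and the term $j=1$ is absent. Together with the integral of \eqref{sc}, this gives
\be\label{g1}
g_1=\frac{16\kappa_1^3}{e^2}>0,\qquad \sum_jg_j=0 .
\ee

If $N=2$, write $\kappa_1=\kappa$ and $\kappa_2=2\kappa$. Equation \eqref{V2} then makes $V$ proportional to the nodeless ground state $\varphi_2$, so that $V''=(V+4\kappa^2)V$. Up to translations, the only smooth, decaying, non-zero solution is $V=-6\kappa^2\sech^2\kappa x$. This is \eqref{pulse} in our units.

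\subsection{Exact solutions}

For any integer $N\ge2$, put $w=N(N+1)$ and consider the P\"oschl-Teller potential
\be\label{PT}
V=-w\,\kappa^2\sech^2\kappa x .
\ee
It is reflectionless, with $\kappa_j=j\kappa$ for $j=1,\dots,N$ \cite{KM}. Direct differentiation gives $3V^2=\frac w2(V''-4\kappa^2V)$. We use this to eliminate $V^2$ from \eqref{refl}, and obtain
\be
-V''=\frac{16\kappa^3}{w-2}\sum_{j=1}^Nj\,(w-2j^2)\,\varphi_j^2 .
\ee
Thus \eqref{PT} solves \eqref{sc} precisely when
\be\label{pop}
\sigma_j=\bar F(j\kappa)+\frac{16\kappa^3}{e^2}\,\frac{j\,[N(N+1)-2j^2]}{(N-1)(N+2)} .
\ee
As $\kappa\to0$ these populations tend to $F(a)$. They are therefore positive for small $\kappa$ at any speed if $T>0$, and at any speed below $v_F$ if $T=0$. This completes the proof of (II).

For $N=2$, the density and the current in the rest frame of the gas are
\be\label{nj}
n-n_0=\frac{12\kappa^4}{e^2}\big(2\sech^2\xi-3\sech^4\xi\big),\qquad j=u\,(n-n_0),\qquad \xi=\kappa(x-ut).
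\ee
So far the speed is arbitrary, because the populations can be adjusted to it. We now impose the equilibrium condition \eqref{equil}.

\subsection{The minimal speed}

Consider any solitary wave that obeys \eqref{equil}, with any amplitude and any number of bound states. Then $g_j=g(\kappa_j)$, where
\be
g(b)=\nu(\mu_t+b^2)-\bar F(b).
\ee
By \eqref{g1}, $g$ is positive at $\kappa_1$ and negative at some larger $\kappa_j$. At its first zero beyond $\kappa_1$,
\be\label{cross}
g(b)=0,\qquad g'(b)=2b\,\nu'(\mu_t+b^2)-\frac{d\bar F}{db}\le0 .
\ee
We estimate the two terms of $g'$ with the help of $f(p)=\nu'(\mu-p^2)$. This is the Fermi function divided by $2\pi$, and $F'=-2pf$.

For $T>0$, Eq.~\eqref{nu} gives $\nu'=(1-e^{-2\pi\nu/T})/2\pi$, a concave function of $\nu$. Since $\nu(\mu_t+b^2)=\bar F(b)$, Jensen's inequality for the Lorentzian average yields
\be\label{jensen}
\nu'(\mu_t+b^2)\ge\bar f(b).
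\ee
This also holds at $T=0$. There $\bar F(b)>0$ implies that the left-hand side equals $1/2\pi$, which is the maximum of $f$.

For the second term, \eqref{Fbar} and an integration by parts in \eqref{Z} give
\be\label{dF}
\frac{d\bar F}{db}=2\re Z'(a+ib)=-\frac2\pi\int dk\,f(a+k)\,\frac{k(a+k)}{k^2+b^2}=2b\,\bar f(b)+K(b),
\ee
where
\be
K(b)=-\frac2\pi\int dp\,f(p)+\frac{2a}\pi\int_0^\infty dk\,\big[f(a-k)-f(a+k)\big]\frac k{k^2+b^2} .
\ee
The bracket is non-negative and not identically zero. Hence $K$ decreases strictly from its limiting value $K(0)=2\re Z'(a)$. Equations \eqref{cross}--\eqref{dF} now give
\be
0\ \ge\ g'(b)\ \ge\ -K(b)\ >\ -2\re Z'(a).
\ee
By \eqref{ustar}, this means that $u>u_*(T)$.

\subsection{The sound pulse}

To see that the bound is sharp, take $N=2$. Equations \eqref{equil} and \eqref{pop} become
\be\label{two}
\nu(\mu_t+\kappa^2)=\bar F(\kappa)+\frac{16\kappa^3}{e^2},\qquad
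\nu(\mu_t+4\kappa^2)=\bar F(2\kappa)-\frac{16\kappa^3}{e^2}.
\ee
The right-hand side of the first equation is positive, so this equation fixes $\mu_t$ as a continuous function of $a$ and $\kappa$. Subtracting it from the second gives the exact relation between the speed and the width of the pulse,
\be\label{disp}
\frac2\kappa\int_\kappa^{2\kappa}db\,\re Z'(a+ib)=\frac{32\kappa^2}{e^2}+\frac{\nu(\mu_t+4\kappa^2)-\nu(\mu_t+\kappa^2)}\kappa .
\ee
Since $0\le\nu'\le1/2\pi$, the right-hand side tends to zero with $\kappa$, uniformly in $a$. Near $a=u_*/2$ the left-hand side tends uniformly to $2\re Z'(a)$, which changes sign there. By the intermediate value theorem, \eqref{disp} has a solution for every sufficiently small $\kappa$, and this solution has $u\to u_*$. The populations have the form \eqref{equil}, so they are non-negative. This completes the proof of (III).

At $T=0$ the relation is elementary. The last term in \eqref{disp} equals $3\kappa/2\pi$ and cancels the contribution of the term $-i\pi z/2$ in \eqref{Z0}. In terms of the Thomas-Fermi wave number, $q_{TF}^2=e^2k_F/2\pi^2$, we are left with
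\be\label{disp0}
\frac1\kappa\int_\kappa^{2\kappa}db\;\re\big[z\artanh z\big]=1+\frac{8\kappa^2}{q_{TF}^2},\qquad z=\frac u{v_F}+\frac{ib}{k_F}.
\ee
The integrand is negative at $u=0$. At $u=v_F$, with $\beta=b/k_F\le1/10$, it equals
\be
\frac12\ln\frac{\sqrt{4+\beta^2}}\beta-\frac\beta2\Big(\frac\pi2+\arctan\frac\beta2\Big)>\frac12\ln20-\frac1{10}>1+\frac8{25}.
\ee
A pulse with $s_*v_F<u<v_F$ therefore exists whenever $\kappa\le\min(k_F/20,\,q_{TF}/5)$.

For small $\kappa$ we can expand \eqref{disp0}. At $z=s_*$, the first two derivatives of $z\artanh z$ are $1/[s_*(1-s_*^2)]$ and $2/(1-s_*^2)^2$, and the mean of $b^2$ is $7\kappa^2/3$. The implicit function theorem then gives
\be
u=s_*v_F\left[1+8(1-s_*^2)\frac{\kappa^2}{q_{TF}^2}+\frac7{3(1-s_*^2)}\frac{\kappa^2}{k_F^2}+O(\kappa^4)\right].
\ee

The pulse consists of wave numbers $q\sim\kappa\ll k_F$, with $\omega/q<v_F$. It thus lies in the hydrodynamical domain of \cite{GP}, deep inside the particle-hole continuum, where linear theory predicts strong damping. In the moving frame, that damping is the Born approximation to the reflection of electrons with $|k|\lesssim\kappa$. For these electrons a well of depth $6\kappa^2$ is never a small perturbation, however small $\kappa$ may be, and their exact reflection probability is zero.

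\section{Discussion and conclusion}\label{sec:disc}

We have extended both parts of the longitudinal analysis of \cite{GP} to finite amplitude. The kernel of the linearised equation of motion turns out to be exact, and all of the non-linearity resides in the mode functions. Composite sound is not a pole of the ideal gas. In the Coulomb gas, however, there is an undamped pulse whose limiting speed is the exact version of the speed found in \cite{GP}. The interaction is needed for the pulse to exist, although the threshold $u_*$ does not depend on its strength.

The solitary waves also show a marked difference between the quantum and the classical plasma. Classically, a large class of profiles can be made self-consistent by a choice of the trapped distribution \cite{BGK}. Quantum reflection produces the drag in \eqref{drag}, which leaves only reflectionless profiles. For the solutions \eqref{PT}, the product of the depth and the squared width is quantised.

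Our results have definite limits. They concern planar longitudinal flows, and do not cover the transverse sector or general three-dimensional flows. Equation \eqref{main} characterises the relation between the source and the density, but it is implicit and non-local in time, since the mode functions depend on the whole history of $V$. The solitary waves are exact within the Hartree approximation, and collisions should give them a finite lifetime.

Three questions remain open. We do not know whether \eqref{PT} exhausts the solitary waves with $N\ge3$. We have not shown how a pulse could be prepared by an external source. Nor have we studied its stability, which is a real concern because classical electron holes can be unstable to transverse perturbations \cite{Muschietti}. The last two questions will decide whether this form of sound can be observed.

\appendix

\section{Estimates for the one-electron evolution}\label{app:est}

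Here $h_I(t)=e^{itp^2}h(t,x)e^{-itp^2}$ and $\Omega(t)=e^{itp^2}U(t)$, so that $\partial_t\Omega=-iV_I\Omega$. We write $I_0[h]=\int dt\,h_I$. The free identity \eqref{iso} and the compactness of $S-1$ are of a known type \cite{OT,FLLS}; we include their short proofs.

\subsection{Regularity and the late-time limit}

The kernel of $Q=\gamma-F(p)$ obeys \eqref{vN} with the inhomogeneous term $[V(t,x)-V(t,x')]\check F(x-x')$, where $\check F$ is the position kernel of $F(p)$. This term belongs to every Sobolev space $H^m(\mathbb R^2)$, and all $x$-derivatives of $V$ are bounded. Hence $Q(t)$ belongs to every $H^m(\mathbb R^2)$. In particular, $\gamma$ is smooth in $x$ and $x'$, $\partial_xn$ is bounded, and $Q$ and $\Gamma$ are HS operators.

The function $\check F$ is integrable, since even at $T=0$ it decays as the inverse square of the distance. Thus $Z(p)$ and $B$ are bounded. Equation \eqref{lax} holds as an identity of quadratic forms on $H^2(\mathbb R)$, a space that $U$ preserves.

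For $t>0$, the free propagator can be written as
\be
(e^{-itp^2}\psi)(x)=(2it)^{-1/2}\,e^{ix^2/4t}\,\widehat{M_t\psi}(x/2t),\qquad M_t=e^{ix^2/4t},
\ee
where the hat denotes the unitary Fourier transform. It maps the condition $x<x'$ to $k<l$. At late times, therefore,
\be
e^{itp^2}Be^{-itp^2}=Z(p)+i\,M_t^\dagger\big(M_t\Gamma M_t^\dagger\big)_<M_t .
\ee
The unitary operators $M_t$ tend strongly to $1$, and $A\mapsto A_<$ is a contraction in the HS norm. The second term thus converges to $i\Gamma_<$ in that norm.

\subsection{Bounds on the transform}

The change of variables \eqref{kl} has $d\omega\,dq=2|q|\,dk\,dl$. Plancherel's theorem then gives
\be\label{iso}
\|I_0[h]\|_\HS=\|h\| .
\ee
The operator $C(t)=\int_{-\infty}^tdt'\,h_I(t')$ therefore obeys $\|C(t)\|_\HS\le\|h\|$, and it vanishes until $h$ is switched on. Integrating $\partial_t(\Omega^\dagger C\Omega)$ over time, we find
\be
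I[h]=S^\dagger I_0[h]\,S-i\int dt\;\Omega^\dagger[V_I,C]\,\Omega .
\ee
If $h$ vanishes before $t_0$, it follows that
\be
\Big|\,\|I[h]\|_\HS-\|h\|\,\Big|\le2\|h\|\int_{t_0}^\infty dt\,\sup_x|V| .
\ee
We obtain this first for bounded $h$ of finite duration. By continuity, it defines $I[h]$ for every $h$ of finite norm, and it proves \eqref{lower}.

Clearly $\|\partial_xV\|<\infty$. To treat the density, let $A$ be an HS operator and $n_A$ the density of $e^{-itp^2}Ae^{itp^2}$. The Fourier transform of $n_A$ is $\pi A(k,l)/|q|$, so that $\|\partial_xn_A\|=\frac12\|A\|_\HS$. Duhamel's formula represents $Q$ as a superposition of the freely evolving operators $-i[V(t'),\gamma(t')]$, each switched on at $t'$. Hence
\be
\|\partial_xn\|\le\frac12\int dt\,\big\|[V,\gamma]\big\|_\HS<\infty .
\ee

\subsection{Regular values}

The free propagator has modulus $(4\pi|t|)^{-1/2}$, and therefore
\be
\|V_I(t)V_I(t')\|_\HS=\frac{\|V(t)\|_{L^2}\|V(t')\|_{L^2}}{\sqrt{4\pi|t-t'|}} .
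\ee
This is integrable in $t$ and $t'$. In the identity
\be
S=1-iI_0[V]-\int_{t'<t}dt\,dt'\;V_I(t)V_I(t')\Omega(t'),
\ee
the last term is thus an HS operator, as is the square of the Hermitian operator $I_0[V]$. Hence $S-1$ is compact. It follows that $1+P(S-1)P$ tends in norm to $1$ as $\lambda\to\infty$, and to $S$ as $\lambda\to-\infty$. All sufficiently large $|\lambda|$ are therefore regular.

Conjugation by $e^{i\lambda x}$ turns $P$ into $\theta(p)$, and $S$ into the $S$-matrix $S_\lambda$ of the potential $V(t,x+2\lambda t)$. Because $V$ is analytic and of finite duration, the Dyson series for $S_\lambda$ converges in norm and is analytic in a strip around the real $\lambda$ axis. The operator $S_\lambda-1$ is compact throughout the strip, since its class modulo compact operators is analytic and vanishes for real $\lambda$.

The analytic Fredholm theorem \cite{RS} states that if $A(\lambda)$ is an analytic family of compact operators on a connected open set, and $1+A(\lambda)$ is invertible at one point, then it is invertible outside a set with no limit point in that domain. We apply it to $A=\theta(p)(S_\lambda-1)\theta(p)$. The real values of $\lambda$ that are not regular form a bounded set with no limit point, and so are finite in number.

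Finally, $[S,p]$ is bounded by \eqref{IV}. Products and inverses preserve this property, so $[X,p]$ is bounded as well. This justifies the use of the unbounded operator $p$ in \eqref{comm}.

\section{The zero of the real part of the response}\label{app:zero}

At $T=0$ and $a=sk_F$, Eq.~\eqref{Z0} gives $\re Z'=(k_F/\pi^2)(s\artanh s-1)$ for $s<1$. This increases from a negative value to $+\infty$. For $s>1$ one replaces $\artanh s$ by $\artanh(1/s)$, and the result is positive. This proves \eqref{ustar}.

For $T>0$, let $a=e^\alpha$ and $W(\alpha)=a^2f(a)$, where $f(p)=\nu'(\mu-p^2)$. The substitution $p=ae^{\pm\tau}$ in the principal-value integral gives
\be
\re Z'(a)=-\frac2\pi\,\mathrm{p.v.}\!\int_0^\infty dp\,\frac{p^2f(p)}{p^2-a^2}
=\frac{W(\alpha)}{\pi a}\int_0^\infty\frac{d\tau}{\sinh\tau}\left[\frac{W(\alpha-\tau)}{W(\alpha)}-\frac{W(\alpha+\tau)}{W(\alpha)}\right].
\ee
Up to a constant, $\ln W=2\alpha-\ln\big(1+\exp[(e^{2\alpha}-\mu)/T]\big)$, which is strictly concave. The bracket therefore increases strictly with $\alpha$, and $\re Z'$ has at most one zero for $a>0$. Since $Z'(0)<0$ and $\re Z'\simeq n_0/a^2>0$ at large $a$, it has exactly one.

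\section{Reflectionless potentials}\label{app:refl}

If $r\equiv0$, the Marchenko equation has a kernel of rank $N$, and the Jost solution takes the form \cite{KM}
\be
\chi(x,k)=e^{ikx}\Big[1+\sum_{j=1}^N\frac{c_j(x)}{k+i\kappa_j}\Big].
\ee
The function $R=\chi(x,k)\chi(x,-k)$ is even and rational in $k$, and it tends to $1$ at infinity. For real $k$ it equals $|\psi_k|^2$. For $\im k>0$, the diagonal of the resolvent $(H-k^2)^{-1}$ is $iR/2k$. Matching the bound-state poles $-\varphi_j^2/(k^2+\kappa_j^2)$ of the resolvent gives the first identity in \eqref{refl}.

As a product of two solutions, $R$ obeys $R'''=4(V-k^2)R'+2V'R$. Expanding this equation in $1/k^2$, with $R\to1$ for $x\to\infty$, gives
\be
R=1+\frac V{2k^2}+\frac{3V^2-V''}{8k^4}+O(k^{-6}).
\ee
Comparison with the expansion of the first identity gives the other two. In particular, $V\equiv0$ if $N=0$.

\end{document}
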